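\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\widetilde{\mathrm{cap}}_{s,p}}
\newcommand{\Lip}{\mathrm{Lip}_0}

\title[A short proof of the Maz'ya-type bounds]{A short proof of the Maz'ya-type bounds for fractional Poincar\'e-Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozzola and Talluri have bounded the fractional Poincar\'e-Sobolev constants of an arbitrary open set, from below and from above, by a power of its capacitary inradius. We give a short, elementary and self-contained proof of both bounds, with the sharp dependence on the order of differentiability. The lower bound comes from integrating a pointwise inequality over the center of a ball, the upper bound from a mollification and a change of variables. The argument works for every negligibility parameter $0<\gamma<1$, so that it also answers the open problem stated by those authors.
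\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview and goal of the paper}
Fix $N\ge1$, $1\le p<\infty$ and $0<s<1$. The {\it fractional principal frequencies} of a non-empty open set $\Omega\subseteq\R^N$ are the numbers
\begin{equation}\label{defi:freq}
\lambda^s_{p,q}(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^p}{\|u\|^p_{L^q(\Omega)}},\qquad\mbox{where}\quad [u]^p:=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy.
\end{equation}
We write $\lambda^s_p$ for $\lambda^s_{p,p}$. We always take $p\le q<p^*_s$, where $p^*_s=Np/(N-sp)$ if $sp<N$ and $p^*_s=\infty$ otherwise. The scaling exponent of $\lambda^s_{p,q}$ is then
\[
\alpha:=sp-N+N\,\frac pq\in(0,sp].
\]
Removing a compact set of zero capacity from $\Omega$ does not change $\lambda^s_{p,q}(\Omega)$. A radius comparable to $\lambda^s_{p,q}(\Omega)^{-1/\alpha}$ must therefore allow balls to meet the complement of $\Omega$ in a set of small capacity. For a compact subset $\Sigma$ of an open ball $B$, let
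\begin{equation}\label{defi:cap}
\capa(\Sigma;B):=\inf\Big\{[\varphi]^p\,:\,\varphi\in C^\infty_0(B),\ \varphi\ge1\mbox{ on }\Sigma\Big\}.
\end{equation}

\begin{definition}[{\cite[Definition 1.2]{BT}}]
For $0<\gamma<1$, the {\it fractional capacitary inradius} $R^s_{p,\gamma}(\Omega)\in(0,\infty]$ is the supremum of the radii $r>0$ such that, for some $x_0\in\R^N$,
\begin{equation}\label{negligible}
\capa\left(\overline{B_r(x_0)}\setminus\Omega;B_{2r}(x_0)\right)\le\gamma\,\capa\left(\overline{B_r(x_0)};B_{2r}(x_0)\right).
\end{equation}
\end{definition}

In the local case, two-sided bounds by quantities of this kind originate with Maz'ya, for small $\gamma$ (see \cite[Theorem 15.4.1]{Maz}). The whole range $0<\gamma<1$ was reached by Maz'ya and Shubin \cite{MS} for $p=2$, and by Bozzola and Brasco \cite{BB} for $1\le p\le N$. In the fractional case, capacitary Poincar\'e inequalities appear in \cite{BiaBra,DLV,Sk}. The two-sided bound by $R^s_{p,\gamma}$, with constants of the right order as $s\searrow0$ and $s\nearrow1$, is due to Bozzola and Talluri \cite[Theorems 1.4 and 1.5]{BT}. For $p>1$ their upper bound requires $\gamma$ to stay below a threshold $\gamma_0(N,p,s)$, and they ask whether $\gamma_0=1$ is allowed \cite[Section 1.3]{BT}.

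More recently, Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{CFXYYZ} have proved, for $p>1$, Hardy inequalities weighted by a capacitary distance, using frequency decompositions and capacities on trees. The constants in those inequalities depend on $s$ in an unspecified way. That work also considers two-sided bounds for $\lambda^s_p$ by capacitary radii, and we make no claim of priority over it in the case $q=p$.

The goal of this note is to prove the two theorems of \cite{BT} directly from the definitions. No result about fractional Sobolev spaces is assumed.

\subsection{Main Theorems}
In both statements $1\le p<\infty$, $0<s<1$, $p\le q<p^*_s$, and $\Omega\subseteq\R^N$ is a non-empty open set. We agree that $1/\infty=0$.

\begin{theorem}[Lower bound]\label{thm:lower}
There is $c=c(N,p)>0$ such that, for every $0<\gamma<1$,
\[
\lambda^s_{p,q}(\Omega)\ge\gamma\,\sigma\left(\frac1{R^s_{p,\gamma}(\Omega)}\right)^{\alpha},\qquad\mbox{with}\quad\sigma=\frac{c\,4^{-q}}{s\,(1-s)}.
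\]
The factor $\gamma$ can be replaced by $\gamma^{\alpha/(sp)}\ge\gamma$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
There is $C=C(N,p)>0$ such that, for every $0<\gamma<1$,
\[
\lambda^s_{p,q}(\Omega)\le\mathcal C\left(\frac1{R^s_{p,\gamma}(\Omega)}\right)^{\alpha},\qquad\mbox{with}\quad\mathcal C=\frac{C\,(1-\gamma)^{-N-2p}}{s\,(1-s)}.
\]
In particular, $\lambda^s_{p,q}(\Omega)$ vanishes when $R^s_{p,\gamma}(\Omega)$ is infinite.
\end{theorem}

\begin{remark}
Both $\sigma$ and $\mathcal C$ are of order $1/s$ as $s\searrow0$ and of order $1/(1-s)$ as $s\nearrow1$, uniformly for bounded $q$. Thus the two statements contain \cite[Theorems 1.4 and 1.5]{BT}, with $\gamma_0=1$ for every $p$ and without the assumption $sp\le N$. We do not optimize the growth of $\mathcal C$ as $\gamma\nearrow1$, which is not part of those theorems. For $p=1$, the better rate $(1-\gamma)^{-1}$ is recorded in \cite[Remark 5.2]{BT}.
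\end{remark}

The following criterion is an immediate consequence.

\begin{corollary}
We have $\lambda^s_{p,q}(\Omega)>0$ if and only if $R^s_{p,\gamma}(\Omega)<\infty$ for one, and then for every, $0<\gamma<1$.
\end{corollary}

\subsection{Strategy of the proofs}
We compare each proof with the one in \cite{BT}, and indicate which ideas are borrowed.

\vskip.2cm\noindent
{\it Comments on the proof of Theorem \ref{thm:lower}.} The argument of \cite{BT} uses a localized $K$-functional estimate, Poincar\'e-Wirtinger and Maz'ya-Poincar\'e-Sobolev inequalities for an asymmetric seminorm, a covering of $\R^N$, and a comparison of capacities relative to different balls. The behaviour in $s$ is deduced from the theorems of Bourgain-Brezis-Mironescu and Maz'ya-Shaposhnikova. We replace all of this by two steps.
\begin{itemize}
\item Maz'ya's competitor for the capacity is a cut-off function times $a-u$, where $a$ is a mean of $u$ over the ball (see \cite[Theorem 14.1.2]{Maz}). We take instead for $a$ {\it the value of $u$ at the center}, and then integrate over all centers, as in Lieb's averaging argument \cite{Lieb}. The error term becomes $\|u(\cdot+h)-u\|_{L^p(\R^N)}$, so that no inequality on balls is needed. This settles the case $q=p$.
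\item The case $q>p$ follows from the case $q=p$ by Maz'ya's truncation method, in the form which derives Sobolev inequalities from Faber-Krahn inequalities (see \cite{BCLS,Maz}).
\end{itemize}

\vskip.2cm\noindent
{\it Comments on the proof of Theorem \ref{thm:upper}.} As in \cite{MS,BB,BT}, the trial function is a cut-off times $1-\varphi$, with $\varphi$ almost optimal for the capacity of $\overline{B_r(x_0)}\setminus\Omega$. The difficulty is to show that it is not too small. In \cite{BT} the mean of $\varphi$ over a concentric ball is bounded through the fractional isoperimetric inequality if $p=1$, and through a torsion problem and a Sobolev inequality if $p>1$. The latter bound produces the threshold $\gamma_0$. We only look for {\it one small ball} on which the mean of $\varphi$ stays away from $1$. If there were none, then $\varphi$, once mollified, slightly deformed and normalized, would be a competitor for the capacity of the whole ball with too little energy.

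\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation and two known lemmas, with their proofs. The key estimates for the upper and the lower bound are in Sections \ref{sec:3} and \ref{sec:4}, respectively. The Main Theorems are deduced in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and test functions}
The letters $c,C$ denote positive constants which {\it depend only on $N$ and $p$} and may change from line to line. We write $B_r=B_r(0)$, $\omega_N=|B_1|$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^N)}$. The space $\Lip(E)$ consists of the Lipschitz functions on $\R^N$ with compact support in the open set $E$.

By Minkowski's inequality, $[u*\rho]\le[u]$ for every probability density $\rho$. Since the mollifications of a Lipschitz function converge uniformly, $C^\infty_0$ can be replaced by $\Lip$ in \eqref{defi:freq} and \eqref{defi:cap}. All our quantities are translation invariant. A dilation of the sets by a factor $r$ multiplies $\lambda^s_{p,q}$ by $r^{-\alpha}$ and capacities by $r^{N-sp}$, hence $R^s_{p,\gamma}$ by $r$.

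The dependence on $s$ is carried by the single constant
\[
\kappa:=\int_{\R^N}\frac{\min\{|h|,1\}^p}{|h|^{N+sp}}\,dh=N\omega_N\int_0^\infty\frac{\min\{t,1\}^p}{t^{1+sp}}\,dt=\frac{N\omega_N}{p\,s\,(1-s)}.
\]
If $v$ vanishes outside a ball $B$, then by symmetry
\begin{equation}\label{symmetry}
[v]^p\le2\int_B\int_{\R^N}\frac{|v(x)-v(y)|^p}{|x-y|^{N+sp}}\,dy\,dx.
\end{equation}
We fix two cut-off functions in $\Lip(B_2)$, namely
\[
\eta(x):=\min\big\{1,(3-2|x|)_+\big\}\qquad\mbox{and}\qquad\zeta(x):=(1-|x|)_+.
\]
Their increments between $x$ and $y$ are at most $2\min\{|x-y|,1\}$ in absolute value, so \eqref{symmetry} gives
\begin{equation}\label{cutoff}
[\eta]^p\le C\kappa,\qquad[\zeta]^p\le C\kappa.
\end{equation}

\subsection{Two elementary lemmas}
For the first estimate, see \cite{dTGV} and \cite[Lemma A.1]{BLP}. We prove it by the classical subadditivity argument for moduli of continuity.

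\begin{lemma}[Translations]\label{lm:translations}
For every $u\in\Lip(\R^N)$ and $h\in\R^N$,
\[
\kappa\,\|u(\cdot+h)-u\|_p^p\le2^{N+2p}\,|h|^{sp}\,[u]^p.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $|h|=1$. The function $U(k):=\|u(\cdot+k)-u\|_p$ is subadditive, and $[u]^p=\int_{\R^N}U(k)^p\,|k|^{-N-sp}\,dk$. Given $t>0$, let $n=\lceil1/t\rceil$, so that $n\min\{t,1\}\le2$. For every $k$,
\[
U(h)^p\le n^p\,U(h/n)^p\le2^{p-1}n^p\,\big(U(k)^p+U(h/n-k)^p\big).
\]
We average over $k\in B_{t/2}(h/(2n))$. This ball lies in $B_t$ and is invariant under $k\mapsto h/n-k$, hence
\[
\min\{t,1\}^p\,U(h)^p\le\frac{2^{N+2p}}{\omega_N\,t^N}\int_{B_t}U(k)^p\,dk.
\]
Multiply by $N\omega_N\,t^{-1-sp}$ and integrate over $t>0$. The claim follows from Fubini's theorem, because $N\int_{|k|}^\infty t^{-1-N-sp}\,dt\le|k|^{-N-sp}$.
\end{proof}

\begin{lemma}[Faber-Krahn-type inequality]\label{lm:FK}
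If $u\in\Lip(\R^N)$ and $|\{u\ne0\}|\le m$ with $m>0$, then
\[
[u]^p\ge c\,\kappa\,m^{-\frac{sp}N}\,\|u\|_p^p.
\]
\end{lemma}

\begin{proof}
Choose $\varrho$ with $|B_\varrho|=2m$. For each $x$, the function $h\mapsto u(x+h)$ vanishes on at least half of $B_\varrho$. Therefore, by Lemma \ref{lm:translations},
\[
\frac\kappa2\,\|u\|_p^p\le\kappa\fint_{B_\varrho}\|u(\cdot+h)-u\|_p^p\,dh\le C\,\varrho^{sp}\,[u]^p\le C\,m^{\frac{sp}N}\,[u]^p.\qedhere
\]
\end{proof}

\subsection{The fractional capacity of a ball}
Set $\Gamma:=\capa(\overline{B_1};B_2)$. Every competitor $\varphi$ for $\Gamma$ has $\|\varphi\|_p^p\ge\omega_N$ and satisfies the assumption of Lemma \ref{lm:FK} with $m=|B_2|$. Moreover, $\eta$ is a competitor. In view of \eqref{cutoff}, we get
\begin{equation}\label{cap-ball}
c\,\kappa\le\Gamma\le C\,\kappa.
\end{equation}

\section{An estimate for means on small balls}\label{sec:3}

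The point of the next inequality is that the factor $\tau^{3N+p}$ tends to $1$ as $\varepsilon\searrow0$ and does not depend on $s$.

\begin{proposition}\label{prop:means}
Let $0<\varepsilon<1/8$ and $\tau:=1-8\varepsilon$. For every nonnegative $\varphi\in\Lip(B_2)$ there is a point $z\in\overline{B_{1-2\varepsilon}}$ such that
\[
\tau^{3N+p}\,\Gamma\left(\fint_{B_\varepsilon(z)}\varphi\,dx\right)^p\le[\varphi]^p.
\]
\end{proposition}

\begin{proof}
The mollification $\psi(x):=\fint_{B_\varepsilon(x)}\varphi\,dy$ belongs to $\Lip(B_{2+\varepsilon})$ and satisfies $[\psi]\le[\varphi]$. Let $z$ be a minimum point of $\psi$ on $\overline{B_{1-2\varepsilon}}$. Let $P(x)=x/\max\{1,|x|\}$ be the projection onto $\overline{B_1}$, and define
\[
T(x):=x+\varepsilon\,\big(3x-5P(x)\big).
\]
Since $P$ is $1$-Lipschitz, $T-\mathrm{id}$ is $8\varepsilon$-Lipschitz. Thus $T$ is a homeomorphism of $\R^N$ with
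\[
\tau\,|x-y|\le|T(x)-T(y)|\le\tau^{-1}\,|x-y|,
\]
and in particular $|\det DT|\ge\tau^N$ almost everywhere. Furthermore,
\[
T(x)=(1-2\varepsilon)\,x\quad\mbox{if }|x|\le1,\qquad|T(x)|=(1+3\varepsilon)\,|x|-5\varepsilon\ge2+\varepsilon\quad\mbox{if }|x|\ge2.
\]
Hence $\psi\circ T\in\Lip(B_2)$ and $\psi\circ T\ge\psi(z)$ on $\overline{B_1}$. The definition of $\Gamma$ and a change of variables give
\[
\Gamma\,\psi(z)^p\le[\psi\circ T]^p\le\tau^{-N-p}\iint_{\R^N\times\R^N}\frac{|\psi(T(x))-\psi(T(y))|^p}{|T(x)-T(y)|^{N+sp}}\,dx\,dy\le\tau^{-3N-p}\,[\psi]^p.
\]
As $[\psi]\le[\varphi]$, this is the claim.
\end{proof}

\section{Poincar\'e inequalities}\label{sec:4}

The following global inequality takes the place of the Maz'ya-Poincar\'e inequalities on balls.

\begin{proposition}\label{prop:poincare}
For every non-empty open set $\Omega\subseteq\R^N$,
\[
\lambda^s_p(\Omega)\ge c\,\inf_{z\in\R^N}\capa\left(\overline{B_1(z)}\setminus\Omega;B_2(z)\right).
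\]
\end{proposition}

\begin{proof}
Call $\mu$ the infimum, and let $u\in C^\infty_0(\Omega)$. For $z\in\R^N$, the function
\[
v_z(x):=\eta(x-z)\,\big(u(z)-u(x)\big)
\]
belongs to $\Lip(B_2(z))$ and equals $u(z)$ on $\overline{B_1(z)}\setminus\Omega$. Thus $\mu\,|u(z)|^p\le[v_z]^p$: this is trivial if $u(z)=0$, and otherwise $v_z/u(z)$ is a competitor for the capacity. We have
\[
v_z(x)-v_z(y)=\eta(y-z)\,\big(u(y)-u(x)\big)+\big(\eta(x-z)-\eta(y-z)\big)\,\big(u(z)-u(x)\big),
\]
so that
\[
|v_z(x)-v_z(y)|\le|u(x)-u(y)|+2\min\{|x-y|,1\}\,|u(x)-u(z)|.
\]
By \eqref{symmetry} and the definition of $\kappa$, we obtain the pointwise inequality
\[
\mu\,|u(z)|^p\le2^p\int_{B_2(z)}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dy\,dx+4^p\,\kappa\int_{B_2}|u(z+h)-u(z)|^p\,dh.
\]
We integrate it over $z\in\R^N$ and apply Lemma \ref{lm:translations}:
\[
\mu\,\|u\|_p^p\le2^p\,|B_2|\,[u]^p+4^p\int_{B_2}\kappa\,\|u(\cdot+h)-u\|_p^p\,dh\le C\,[u]^p.\qedhere
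\]
\end{proof}

\subsection{Poincar\'e-Sobolev inequalities}
We now raise the exponent from $p$ to $q$ by truncation.

\begin{proposition}\label{prop:sobolev}
Let $p\le q<p^*_s$ and $\vartheta:=\frac Ns\big(\frac1p-\frac1q\big)=1-\frac\alpha{sp}\in[0,1)$. For every non-empty open set $\Omega\subseteq\R^N$,
\[
\lambda^s_{p,q}(\Omega)\ge c\,4^{-q}\,\kappa^{\vartheta}\,\lambda^s_p(\Omega)^{1-\vartheta}.
\]
\end{proposition}

\begin{proof}
Take $u\in C^\infty_0(\Omega)$ with $\|u\|_q=1$. For $k\in\mathbb Z$, set
\[
u_k:=\min\big\{(|u|-2^k)_+,\,2^k\big\}\in\Lip(\Omega),\qquad E_k:=\big\{2^{k+1}\le|u|<2^{k+2}\big\}.
\]
The number $|u_k(x)-u_k(y)|$ is the length of the part of the interval $(2^k,2^{k+1})$ lying between $|u(x)|$ and $|u(y)|$. These lengths add up to at most $|u(x)-u(y)|$. Since $p\ge1$, it follows that $\sum_k[u_k]^p\le[u]^p$.

By Chebyshev's inequality, $|\{u_k\ne0\}|\le2^{-kq}$. Lemma \ref{lm:FK} and the definition of $\lambda^s_p(\Omega)$ then give
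\[
[u_k]^p\ge c\,\kappa\,2^{kq\frac{sp}N}\,\|u_k\|_p^p\qquad\mbox{and}\qquad[u_k]^p\ge\lambda^s_p(\Omega)\,\|u_k\|_p^p.
\]
We take the geometric mean of these bounds, with weights $\vartheta$ and $1-\vartheta$. Since $\vartheta\,q\,sp/N=q-p$ and $u_k=2^k$ on $E_k$, we find
\[
[u_k]^p\ge c\,\kappa^\vartheta\,\lambda^s_p(\Omega)^{1-\vartheta}\,2^{kq}\,|E_k|\ge c\,4^{-q}\,\kappa^\vartheta\,\lambda^s_p(\Omega)^{1-\vartheta}\int_{E_k}|u|^q\,dx.
\]
The sets $E_k$ form a partition of $\{u\ne0\}$, so it remains to sum over $k$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:5}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may suppose $R^s_{p,\gamma}(\Omega)<\infty$. It is enough to show that
\[
\lambda^s_{p,q}(\Omega)\ge c\,4^{-q}\,\kappa\,\gamma^{\frac\alpha{sp}}\,r^{-\alpha}\qquad\mbox{for every }r>R^s_{p,\gamma}(\Omega),
\]
and by scaling we may take $r=1$. Then \eqref{negligible} fails for every ball of radius $1$. Proposition \ref{prop:poincare} and \eqref{cap-ball} yield $\lambda^s_p(\Omega)\ge c\,\gamma\,\Gamma\ge c\,\gamma\,\kappa$. By Proposition \ref{prop:sobolev},
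\[
\lambda^s_{p,q}(\Omega)\ge c\,4^{-q}\,\kappa^\vartheta\,(\gamma\,\kappa)^{1-\vartheta}=c\,4^{-q}\,\kappa\,\gamma^{\frac\alpha{sp}}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It is enough to show that
\begin{equation}\label{goal}
\lambda^s_{p,q}(\Omega)\le C\,\kappa\,(1-\gamma)^{-N-2p}\,r^{-\alpha}
\end{equation}
for every ball $B_r(x_0)$ satisfying \eqref{negligible}. By translating and scaling, we may assume that this ball is $B_1$. We set
\[
F:=\overline{B_1}\setminus\Omega,\qquad\tau:=\gamma^{\frac1{3N+2p+1}},\qquad\varepsilon:=\frac{1-\tau}8\ge\frac{1-\gamma}{8\,(3N+2p+1)},
\]
where the last step is Bernoulli's inequality.

Since $\capa(F;B_2)\le\gamma\,\Gamma<\tau^{3N+2p}\,\Gamma$, some competitor for $\capa(F;B_2)$ has energy strictly less than $\tau^{3N+2p}\,\Gamma$. We multiply it by a constant slightly larger than $1$, and then truncate it at the levels $0$ and $1$. Truncation does not increase the seminorm, so we obtain $\varphi\in\Lip(B_2)$ with
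\[
0\le\varphi\le1,\qquad\varphi=1\mbox{ on a neighbourhood of }F,\qquad[\varphi]^p\le\tau^{3N+2p}\,\Gamma.
\]
The support of $u:=\zeta\,(1-\varphi)$ is a compact subset of $\overline{B_1}\setminus F\subseteq\Omega$, that is, $u\in\Lip(\Omega)$. Both factors of $u$ take values in $[0,1]$. Hence, by \eqref{cutoff} and \eqref{cap-ball},
\[
[u]^p\le\big([\zeta]+[\varphi]\big)^p\le C\,\kappa.
\]
Proposition \ref{prop:means} provides a ball $B_\varepsilon(z)\subseteq B_{1-\varepsilon}$ on which the mean of $\varphi$ is at most $\tau$. On this ball $\zeta\ge\varepsilon$, so the mean of $u$ is at least $\varepsilon\,(1-\tau)=8\varepsilon^2$. By H\"older's inequality and $p\le q$,
\[
\|u\|_q^p\ge|B_\varepsilon|^{\frac pq}\,(8\varepsilon^2)^p\ge c\,\varepsilon^{N+2p}\ge c\,(1-\gamma)^{N+2p}.
\]
The quotient of the last two estimates gives \eqref{goal}.
\end{proof}

\end{document}
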